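\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BB}{{\mathbb B}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\psh}{PSH}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[Complete pluripolar sets]
{Complete pluripolar sets: localization, hulls and Evans potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that complete pluripolarity is a local property for arbitrary subsets
of a Stein manifold, and we give a necessary and sufficient condition for it.
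A $G_\delta$ set that equals its pluripolar hull need not be complete
pluripolar. We also extend Evans' theorem to $\CC^n$: a closed complete
pluripolar subset of a hyperconvex domain is exactly the $-\infty$ set of a
pluricomplex Green function whose poles lie in that subset.
\end{abstract}

\maketitle

\section{Introduction}

Zeriahi \cite{Z} and Levenberg and Poletsky \cite{LP} used pluripolar hulls to
study a problem which their work left open: which subsets of a domain or
manifold $X$ are of the form
\[
P(u):=\{z\in X: u(z)=-\infty\},\qquad u\in\psh(X)\,?
\]
Such sets are called {\it complete pluripolar in $X$}. (Manifolds are connected
and second countable, and $\psh(X)$ does not contain the constant $-\infty$.)

In the plane the answer is classical. By Deny's theorem \cite{De} these are the
polar $G_\delta$ sets, so the property is local. By the theorem of Evans
\cite{Ev} for compact sets, and of Choquet \cite{Ch} in general, the Riesz
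measure of $u$ can be placed on the set itself. In $\CC^2$ the problem is
delicate already for graphs of holomorphic functions, see \cite{LMP,EW1,EW2}.
The general results have required the set to be closed, or at least $F_\sigma$.
In this paper we examine how much of the planar theory survives.

We say that $E\subset X$ is {\it locally complete pluripolar} if every point of
$X$ has a connected neighborhood $W$ such that $E\cap W$ is complete pluripolar
in $W$. A function is {\it quasi-plurisubharmonic} if it is locally the sum of
a plurisubharmonic and a smooth function. Our first result has no topological
hypothesis.

\begin{theorem}\label{thm-local}
Let $E$ be a locally complete pluripolar subset of a complex manifold $X$. Then
$E=P(\phi)$ for a quasi-plurisubharmonic function $\phi$ on $X$. If $X$ is
Stein, then $E$ is complete pluripolar in $X$. If $X$ is compact and $\beta$ is
a Hermitian form on $X$, then we can have $dd^c\phi\ge-\beta$.
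\end{theorem}

For closed sets this is due to Col\c{t}oiu \cite{Co}; see also \cite{DLS}.
Josefson's theorem \cite{J}, and its version on compact manifolds due to Vu
\cite{V}, apply to arbitrary sets but give only the inclusion
$E\subset P(\phi)$.

The {\it pluripolar hull} of a pluripolar set $E\subset X$ is
\[
E^\ast_X:=\bigcap\{P(u): u\in\psh(X),\ E\subset P(u)\}.
\]
A complete pluripolar set is a $G_\delta$ and equals its hull. The best known
converse is the following.

\begin{theorem}[Zeriahi \cite{Z}]\label{thm-zer}
Let $D\subset\CC^n$ be a pseudoconvex domain. A pluripolar set $E\subset D$
which is both $F_\sigma$ and $G_\delta$, and satisfies $E^\ast_D=E$, is
complete pluripolar in $D$.
\end{theorem}

The equality $E^\ast_X=E$ says that plurisubharmonic functions separate $E$
from each point outside $E$. For general sets, points have to be replaced by
compact sets. Let $\DD$ be the unit disc and $\sigma$ the normalized arc length
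on $\partial\DD$.

\begin{theorem}\label{thm-crit}
Let $E$ be a proper subset of a Stein manifold $X$. The following are
equivalent:
\begin{enumerate}
\item $E$ is complete pluripolar in $X$;
\item $E$ is a $G_\delta$, and for every compact $K\subset X\setminus E$ there
is $u\in\psh(X)$ with $u=-\infty$ on $E$ and $u>-\infty$ on $K$;
\item $E$ is a $G_\delta$, and for every domain $G\Subset X$, every compact
$K\subset G\setminus E$ and every $\eps>0$ there is an open set $U\supset E$
such that
\[
\sigma(\{\zeta\in\partial\DD: f(\zeta)\in U\})\le\eps
\]
for all holomorphic discs $f:\overline\DD\to G$ with $f(0)\in K$.
\end{enumerate}
If they hold, then for every compact $K\subset X\setminus E$ there is
$u\in\psh(X)$ which is bounded on $K$ and satisfies $P(u)=E$.
\end{theorem}

The natural analogue of Deny's theorem would be Theorem~\ref{thm-zer} without
the $F_\sigma$ hypothesis (cf.~\cite{LP}). This is false.

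\begin{theorem}\label{thm-counter}
Every domain $D\subset\CC^n$, $n\ge2$, contains a pluripolar $G_\delta$ set
$E\Subset D$ with $E^\ast_D=E$ which is not complete pluripolar in $D$.
\end{theorem}

The set is the graph of a semicontinuous function on a polar Cantor set. The
same construction gives a connected $G_\delta$ set whose hull is disconnected
(Proposition~\ref{prop-jump}). This answers a question of Edigarian and
Wiegerinck, who proved that the hull of a connected $F_\sigma$ set is connected
\cite[Proposition~4.4]{EW2}.

We turn to Evans' theorem, with the Monge--Amp\`ere operator in place of the
Laplacian. We normalize it by $(dd^c\log|z|)^n=\delta_0$. Let
$\Omega\subset\CC^n$ be a bounded hyperconvex domain. A {\it weight} is a
function $\nu:\Omega\to[0,\infty)$ with
\[
\|\nu\|:=\Big(\sum_{a\in\Omega}\nu(a)^n\Big)^{1/n}<\infty .
\]
The points where $\nu>0$ are its {\it poles}; there are at most countably many.
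The {\it Green function} $g_\nu$ is the supremum of all $u\in\psh(\Omega)$,
$u\le0$, whose Lelong number at each point $a$ is at least $\nu(a)$. It belongs
to Cegrell's class $\mathcal F(\Omega)$, and (see Lemma~\ref{lem-green})
\begin{equation}\label{eq-ma}
(dd^cg_\nu)^n=\sum_{a}\nu(a)^n\delta_a .
\end{equation}

\begin{theorem}\label{thm-evans}
Let $E$ be a pluripolar subset of a bounded hyperconvex domain
$\Omega\subset\CC^n$, and let $S$ be a dense subset of $E$.
\begin{enumerate}
\item There is a weight $\nu$ with poles in $S$ such that $E\subset P(g_\nu)$.
\item If $E$ is an $F_\sigma$ and is complete pluripolar in $\Omega$, then
$\nu$ can be chosen so that $P(g_\nu)=E$ and $g_\nu$ is continuous on
$\Omega\setminus\overline E$.
\end{enumerate}
\end{theorem}

So a closed complete pluripolar set has a defining function which is continuous
and maximal outside it. For compact sets the function can be taken entire.

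\begin{corollary}\label{cor-entire}
Let $K\subset\CC^n$ be a compact complete pluripolar set. Then there is
$u\in\psh(\CC^n)$ with $P(u)=K$ which is locally bounded and satisfies
$(dd^cu)^n=0$ on $\CC^n\setminus K$.
\end{corollary}

For example, let $A$ be a closed polar subset of a domain $D\subset\CC$, let
$f\in\OO(D\setminus A)$, and suppose that no set $\{|f|\ge R\}$ is thin at a
point of $A$. Edigarian and Wiegerinck \cite{EW1} proved that the graph of $f$
is then complete pluripolar in $D\times\CC$. By Theorem~\ref{thm-evans}, in each
bounded hyperconvex subdomain it is the $-\infty$ set of a Green function with
poles on the graph. Corollary~\ref{cor-entire} applies to the complete
pluripolar graphs over $\overline\DD$ constructed in \cite{LMP}.

Two earlier results are close to Theorem~\ref{thm-evans}. Coman, Levenberg and
Poletsky \cite{CLP} used multipole Green functions in the opposite direction,
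to prove that sets are pluripolar. Nivoche \cite{N} and Poletsky \cite{P2}
proved Zakharyuta's conjecture: the relative extremal function of a regular
compact set can be approximated by Green functions with poles near the set. We
need poles on the set, and no regularity is available.
Proposition~\ref{prop-poles} provides such poles at the cost of a factor $3n$.

We do not know whether the $F_\sigma$ hypothesis in
Theorem~\ref{thm-evans}(2) can be dropped, or whether $u$ in
Corollary~\ref{cor-entire} can be given logarithmic growth when $n\ge2$.

\section{Local and global completeness}

Theorems~\ref{thm-local} and~\ref{thm-crit} will both follow from the next
statement.

\begin{theorem}\label{thm-glue}
Let $E\ne X$ be a $G_\delta$ subset of a complex manifold $X$. Suppose that $X$
is covered by domains $W$ with the following property: for every non-empty
compact $K\subset W\setminus E$ there is $u\in\psh(W)$ with $u=-\infty$ on
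$E\cap W$ and $u>-\infty$ on $K$. Let $F\subset X\setminus E$ be closed in $X$.
Then there is a quasi-plurisubharmonic function $\phi$ on $X$, bounded on $F$,
with $P(\phi)=E$.
\end{theorem}

The proof comes at the end of the section. The difficulty is that a
plurisubharmonic function which is finite on a compact set may be unbounded
there. For $F_\sigma$ sets $E$ this is handled by compactness, see \cite{Z} and
\cite[Lemma~4.3]{EW2}. For general sets we use a category argument, which leads
to Proposition~\ref{prop-bound}.

The {\it pluriharmonic measure} of a subset $U$ of a domain $G$ is
\[
\omega(z,U,G):=-\sup\{u(z):u\in\psh(G),\ u\le0,\ u\le-1\text{ on }U\}.
\]
It takes values in $[0,1]$, equals $1$ on $U$, and is increasing and
subadditive in $U$. If $U$ is open, then $-\omega(\cdot,U,G)$ is
plurisubharmonic. Let $\BB_r$ be the ball $\{|z|<r\}$ in $\CC^n$ and put
$\BB=\BB_1$. In this section $\omega(z,U)$ stands for $\omega(z,U,\BB)$.

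\begin{lemma}[cf.~{\cite[Proposition~2.1]{EW2}}]\label{lem-smooth}
Let $V\Subset U\subset\BB$ be open sets and let $0<\eps<1$. There is a
continuous function $\psi$ on $\BB$ with
$\omega(\cdot,V)\le\psi\le\omega(\cdot,U)+\eps$.
\end{lemma}

\begin{proof}
Put $h=-\omega(\cdot,U)$ and $\rho=M(|z|^2-1)$, where $M\ge1$ is so large that
$\rho\le-1$ on $V$. Let $B=\{\rho<-\eps\}$. For small $\delta$ the standard
regularization $h_\delta$ is defined near $\overline B$, satisfies
$h\le h_\delta\le0$, and equals $-1$ on $V$. Put
$w=\max\{h_\delta-\eps,\rho\}$ on $B$ and $w=\rho$ on $\BB\setminus B$. Then
$w$ is continuous, plurisubharmonic and negative. Also $w\le-1$ on $V$ and
$w\ge h-\eps$ on $\BB$. Take $\psi=-w$.
\end{proof}

Fix an arbitrary set $E\subset\BB$. We call a compact set $K\subset\BB$
{\it screened} (from $E$) if for every $\eps>0$ there is an open set $U$ with
$E\subset U\subset\BB$ and $\omega(\cdot,U)\le\eps$ on $K$. Compact subsets of
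screened sets are screened. So are finite unions, since we may intersect the
sets $U$.

\begin{lemma}\label{lem-patch}
Let $F\subset K\subset\BB$ be compact sets. If $F$ and all compact subsets of
$K\setminus F$ are screened, then $K$ is screened.
\end{lemma}

\begin{proof}
Fix $\eps\in(0,1)$ and an open set $U\supset E$ with $\omega(\cdot,U)\le\eps$
on $F$. Write $U$ as the union of open sets
$\varnothing=V_0\subset V_1\subset\cdots$ with $V_k\Subset U$. By
Lemma~\ref{lem-smooth}, $F$ has open neighborhoods $N_k$ such that
\[
\omega(\cdot,V_k)\le3\eps\quad\text{on }N_k .
\]
We may assume that $\BB=N_0\supset N_1\supset\cdots$ and $\bigcap_kN_k=F$. The
set $K\setminus N_{k+1}$ is screened, so there is an open set $U_k\supset E$
such that
\[
\omega(\cdot,U_k)\le\eps\quad\text{on }K\setminus N_{k+1}.
\]
Put
\[
U'=U\cap\bigcap_{k\ge0}(V_k\cup U_k).
\]
This set contains $E$. It is open, because the $V_m$ cover it and
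$U'\cap V_m=V_m\cap\bigcap_{k<m}(V_k\cup U_k)$.

On $F$ we have $\omega(\cdot,U')\le\eps$. A point $z\in K\setminus F$ lies in
$N_k\setminus N_{k+1}$ for some $k\ge0$, and then
$\omega(z,U')\le\omega(z,V_k)+\omega(z,U_k)\le4\eps$.
\end{proof}

\begin{prop}\label{prop-bound}
Let $E\subset\BB$ be any set and let $K\subset\BB$ be compact. Suppose that
there is $u\in\psh(\BB)$, $u\le0$, with $u=-\infty$ on $E$ and $u>-\infty$ on
$K$. Then $K$ is screened from $E$.
\end{prop}

\begin{proof}
The sets $K_m=K\cap\{u\ge-m\}$, $m\ge1$, are compact and cover $K$. Each is
screened: for $U=\{u<-m/\eps\}$ we have $\omega(\cdot,U)\le-\eps u/m$.

Let $O$ be the set of points of $K$ which have a screened compact neighborhood
in $K$. It is open in $K$, and its compact subsets are screened. So it suffices
to show that $F=K\setminus O$ is empty.

Suppose not. By Baire's theorem there are $x\in F$, a closed ball $Q$ centered
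at $x$, and $m$ such that $F\cap Q\subset K_m$. Thus $F\cap Q$ is screened.
Compact subsets of $(K\cap Q)\setminus F$ lie in $O$, so they are screened too.
By Lemma~\ref{lem-patch}, $K\cap Q$ is screened. Hence $x\in O$, a
contradiction.
\end{proof}

Screening is a form of uniform tightness for Jensen measures, and the last two
arguments are related to the classical proof that a countable compact family of
Radon measures on a metric space is uniformly tight.

We now use Proposition~\ref{prop-bound} to build local defining functions whose
differences are bounded. They can then be glued by taking maxima, as in
\cite{Co,DLS}.

\begin{proof}[Proof of Theorem~\ref{thm-glue}]
Choose a locally finite family of coordinate balls
$B_i''\Subset B_i'\Subset B_i$ such that the $B_i''$ cover $X$ and each $B_i$
is relatively compact in one of the domains $W$. Write
$X\setminus E=\bigcup_{m\ge1}L_m$ with $L_m$ closed.

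We construct closed sets $F=F_1\subset F_2\subset\cdots$, disjoint from $E$.
Suppose that $F_m$ is given. By Proposition~\ref{prop-bound}, for each $i$ there
is an open set $U_{im}$ with $E\cap B_i\subset U_{im}\subset B_i$ such that
$h_{im}:=-\omega(\cdot,U_{im},B_i)$ satisfies
\begin{equation}\label{eq-h1}
h_{im}\ge-2^{-m}\quad\text{on }\overline{B_i'}\cap F_m .
\end{equation}
Put
\[
F_{m+1}=F_m\cup L_m\cup\bigcup_i\big(\overline{B_i'}\setminus U_{im}\big).
\]
This set is disjoint from $E$, and it is closed by local finiteness. Moreover,
\begin{equation}\label{eq-h2}
h_{im}=-1\quad\text{on }\overline{B_i'}\setminus F_{m+1}.
\end{equation}

Let $N(x)$ be the number of indices $m\ge1$ with $x\notin F_m$. It is infinite
exactly on $E$. The function $v_i=\sum_{m\ge1}h_{im}$ is plurisubharmonic or
identically $-\infty$ on $B_i$. For $x\in B_i'$, the terms with $m<N(x)$ equal
$-1$ by \eqref{eq-h2}. The terms with $m>N(x)$ have sum at least $-1$ by
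\eqref{eq-h1}. All terms lie in $[-1,0]$. Therefore
\begin{equation}\label{eq-v}
-N-1\le v_i\le-N+1\quad\text{on }B_i'.
\end{equation}
The function $N$ does not depend on $i$.

Take $\theta_i\in C_0^\infty(B_i')$ with $0\le\theta_i\le3$ and $\theta_i=3$ on
$B_i''$. Define
\[
\phi(x)=\max\{v_i(x)+\theta_i(x): B_i'\ni x\}.
\]
By \eqref{eq-v} we have $-N+2\le\phi\le-N+4$. So $P(\phi)=E$, and $\phi$ is
bounded on $F$.

Fix $x_0\in X$. If $x_0\notin B_i'$, then $\theta_i$ vanishes near $x_0$. There
$v_i+\theta_i\le-N+1$ wherever it is defined, so this index can be left out of
the maximum. Hence, near $x_0$, $\phi$ is the maximum of the finitely many
functions $v_i+\theta_i$ with $x_0\in B_i'$. Thus in local coordinates
$\phi+C|z|^2$ is plurisubharmonic or identically $-\infty$ for large $C$. Since
$X$ is connected and $E\neq X$, the second case does not occur.
\end{proof}

\section{Results on Green functions}

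Subsection~\ref{ss-facts} lists the known facts that we need. In
Subsection~\ref{ss-poles} we construct Green functions with poles on a given
set. Throughout, $\Omega\subset\CC^n$ is a bounded hyperconvex domain and
$\rho$ is a continuous negative plurisubharmonic function on $\Omega$ which
tends to $0$ at $\partial\Omega$.

\subsection{Facts from pluripotential theory}\label{ss-facts}
For a Borel set $A\subset\Omega$ let
\[
\capa(A)=\sup\Big\{\int_A(dd^cv)^n: v\in\psh(\Omega),\ -1\le v\le0\Big\}.
\]

\begin{theorem}[see \cite{BT,K}]\label{thm-bt}
Let $Q\subset\Omega$ be compact.
\begin{enumerate}
\item If $U\Subset\Omega$ is open and $h=-\omega(\cdot,U,\Omega)$, then
$\capa(U)=\int_\Omega(dd^ch)^n$.
\item $\capa(Q)$ is the infimum of $\capa(U)$ over open sets $U\supset Q$. It
is zero if $Q$ is pluripolar.
\item If $u\in\psh(\Omega)$, then $\capa(Q\cap\{u\le-k\})\to0$ as $k\to\infty$.
\item If $v_i\in\psh(\Omega)$ decrease to a locally bounded function $v$, then
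$\capa(Q\cap\{v_i-v\ge\delta\})\to0$ for each $\delta>0$.
\item If $h\le v$ are bounded plurisubharmonic functions which tend to $0$ at
$\partial\Omega$, then $\int_\Omega(dd^cv)^n\le\int_\Omega(dd^ch)^n$.
\end{enumerate}
\end{theorem}

We use the Ohsawa--Takegoshi theorem for a single point.

\begin{theorem}[see \cite{OT,D2}]\label{thm-ot}
There is a constant $C_0=C_0(\Omega)$ with the following property. If
$\psi\in\psh(\Omega)$ and $\psi(z)>-\infty$, then some $f\in\OO(\Omega)$
satisfies $f(z)=1$ and $\int_\Omega|f|^2e^{-2\psi}\le C_0^2e^{-2\psi(z)}$.
\end{theorem}

Directly from the definition of Green functions,
\[
g_{t\nu}=tg_\nu\quad(t>0),\qquad g_\mu+g_\nu\le g_{\mu+\nu}\le g_\nu .
\]

\begin{theorem}[see \cite{D1,Le}]\label{thm-lelong}
Let $\nu$ be a weight with finitely many poles. Then $g_\nu$ is
plurisubharmonic, is finite and continuous off the poles, and tends to $0$ at
$\partial\Omega$. Near a pole $a$ it equals $\nu(a)\log|z-a|+O(1)$, and
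\eqref{eq-ma} holds.
\end{theorem}

Recall from \cite{Ce} that $g\in\psh(\Omega)$ belongs to $\mathcal F(\Omega)$
if it is the decreasing limit of bounded plurisubharmonic functions $v_m$ with
zero boundary values and uniformly bounded Monge--Amp\`ere masses. In that case
$(dd^cg)^n$ is the weak limit of $(dd^cv_m)^n$, whatever the sequence.

\begin{lemma}\label{lem-green}
Let $\nu_m$ be weights with finitely many poles which increase to a weight
$\nu$. Then $g_{\nu_m}$ decreases to $g_\nu$, we have
$g_\nu\in\mathcal F(\Omega)$, and \eqref{eq-ma} holds.
\end{lemma}

\begin{proof}
Let $g=\lim g_{\nu_m}$, so that $g\ge g_\nu$. Put
$v_m=\max\{g_{\nu_m},-t_m\}$, where $t_m\nearrow\infty$. Then $v_m$ decreases
to $g$, and its Monge--Amp\`ere mass is $\|\nu_m\|^n\le\|\nu\|^n$. If $t_m$
grows fast enough, then $(dd^cv_m)^n\to\sum\nu(a)^n\delta_a$ by
Theorem~\ref{thm-lelong}. B\l ocki's inequality
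$\int_\Omega|v_m|^n\le C(\Omega)\int_\Omega(dd^cv_m)^n$ from \cite{B} shows
that $g\not\equiv-\infty$. Hence $g\in\mathcal F(\Omega)$. Finally, the Lelong
number of $g$ at $a$ is at least $\nu_m(a)$ for all $m$, so $g\le g_\nu$.
\end{proof}

\subsection{Green functions with poles on a given set}\label{ss-poles}

\begin{prop}\label{prop-poles}
Let $U\Subset\Omega$ be open and let $S\Subset U$ be any set. There is a weight
$\nu$ with finitely many poles, all in $S$, such that
\[
g_\nu\le-1\ \text{ on }\overline S,\qquad
g_\nu\ge-3n\,\omega(\cdot,U,\Omega)\ \text{ on }\Omega\setminus U,
\]
and $\|\nu\|\le3n\capa(U)^{1/n}$.
\end{prop}

The poles will be points of Fekete type for the Bergman space
$H=\OO(\Omega)\cap L^2(\Omega)$. Their number is not prescribed. It is
optimized together with their position, and this gives estimates in both
directions.

\begin{lemma}\label{lem-fekete}
Let $\varnothing\ne S\Subset\Omega$. There is a constant $C$ such that for
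every $T\ge1$ some set $A\subset S$ with at most $CT^n$ points has the
following properties.
\begin{enumerate}
\item If $f\in H$ vanishes on $A$, then $|f|\le2e^{-T}\|f\|_H$ on
$\overline S$.
\item For each $a\in A$ there is $f_a\in H$ with $f_a(a)=1$, $f_a=0$ on
$A\setminus\{a\}$, and $\|f_a\|_H\le2e^T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k_z\in H$ be the reproducing kernel at $z$. For a set
$A=\{a_1,\dots,a_N\}$ of $N$ points of $S$ put
\[
\Lambda(A)=e^{TN}\|k_{a_1}\wedge\dots\wedge k_{a_N}\|,\qquad
\Lambda(\varnothing)=1 .
\]
Here the norm is the square root of the Gram determinant. For
$z\in S\setminus A$ we have
\begin{equation}\label{eq-add}
\Lambda(A\cup\{z\})=e^Td(z,A)\Lambda(A),
\end{equation}
where $d(z,A)$ is the distance from $k_z$ to the span of the $k_a$, $a\in A$.
Equivalently,
\[
d(z,A)=\max\{|f(z)|:\|f\|_H\le1,\ f=0\text{ on }A\}.
\]

We first show that $\Lambda(A)$ is small when $N$ is large. Cover $\overline S$
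by $J$ balls with centers $x_1,\dots,x_J$, such that the concentric balls of
twice the radius are relatively compact in $\Omega$. Choose $C_1$ so that
$|f|\le C_1\|f\|_H$ on the larger balls for all $f\in H$. Let $H_m$ be the
space of those $f\in H$ which vanish to order at least $m$ at every $x_j$. Then
$\dim H_m^\perp\le Jm^n$. By the Schwarz lemma, $|f|\le C_12^{-m}\|f\|_H$ on
$S$ for $f\in H_m$. So for $z\in S$ we have
\[
k_z=p_z+q_z,\qquad p_z\in H_m^\perp,\quad\|p_z\|_H\le C_1,\quad
\|q_z\|_H\le C_12^{-m}.
\]
Take $m=\lfloor(N/2J)^{1/n}\rfloor$ and expand the wedge product into $2^N$
terms. A non-zero term has at most $N/2$ factors $p_a$. Hadamard's inequality
gives
\[
\Lambda(A)\le\big(2C_1e^T2^{-m/2}\big)^N .
\]
Hence there is $C$, independent of $T\ge1$, such that $\Lambda(A)\le1/4$ when
$N>CT^n$. It also follows that $1\le\sup\Lambda<\infty$.

Choose $A$ with $\Lambda(A)\ge\frac12\sup\Lambda$. It has at most $CT^n$
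points. By \eqref{eq-add}, $d(z,A)\le2e^{-T}$ for $z\in S\setminus A$. This
gives (1) on $S$, and on $\overline S$ by continuity. For $a\in A$ we have
$\Lambda(A\setminus\{a\})\le2\Lambda(A)$. So \eqref{eq-add} yields
$d(a,A\setminus\{a\})\ge\frac12e^{-T}$, which is (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-poles}]
We may assume that $S\ne\varnothing$. For large $T$ take $A$ and $f_a$ from
Lemma~\ref{lem-fekete}. Let $g$ be the Green function of the weight equal to
$1$ on $A$ and $0$ elsewhere, and put $t=1/(2T)$.

{\it Upper bound.} We use Theorem~\ref{thm-ot} in the manner of \cite{D2}. Let
$z\in\overline S\setminus A$ and take the function $f$ given by that theorem
for $\psi=ng$. Near $a\in A$ we have $e^{-2ng(\zeta)}\ge c|\zeta-a|^{-2n}$ with
$c>0$. This is not integrable, so $f$ vanishes on $A$. Since $g\le0$, we also
have $\|f\|_H\le C_0e^{-ng(z)}$. Lemma~\ref{lem-fekete}(1) gives
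$1\le2C_0e^{-T-ng(z)}$. Thus, for large $T$,
\begin{equation}\label{eq-upper}
tg\le-\frac1{2n}+\frac{\log(2C_0)}{2nT}\le-\frac1{3n}\quad\text{on }\overline S.
\end{equation}
In particular $A\neq\varnothing$.

{\it Lower bound.} Consider the continuous function
\[
F(z)=\Big|1-\sum_{a\in A}f_a(z)\Big|+\sum_{a\in A}|z-a|\,|f_a(z)|.
\]
Each summand is logarithmically plurisubharmonic, so $\log F$ is
plurisubharmonic. Near $a\in A$ each summand is $O(|z-a|)$. The triangle
inequality gives
\[
F(z)\ge\min\{1,\dist(z,A)\}.
\]

Choose, independently of $T$, an open set $V$ with
$\overline S\subset V\Subset U$ and a number $M>0$ with $M\rho\le-1$ on
$\overline U$. Put
\[
h=-\omega(\cdot,U,\Omega),\qquad\Omega'=\{M\rho<-\tfrac14\},\qquad
w=t\log F-\tfrac78 .
\]
Then $h\ge M\rho$. By Lemma~\ref{lem-fekete}, $F\le C_2T^ne^T$ on
$\overline{\Omega'}$, with $C_2$ independent of $T$. On $\Omega\setminus V$ the
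function $F$ has a positive lower bound independent of $T$. So for large $T$,
\[
w<-\tfrac14\ \text{ on }\overline{\Omega'},\qquad
w>-1\ \text{ on }\Omega\setminus V.
\]
It follows that $w>h$ on $U\setminus\overline V$, and that $w<M\rho\le h$ near
$\partial\Omega'$. Therefore
\[
\widetilde w=\begin{cases}
w&\text{on }U,\\
\max\{w,h\}&\text{on }\Omega'\setminus\overline V,\\
h&\text{on }\Omega\setminus\Omega'
\end{cases}
\]
is a well-defined plurisubharmonic function on $\Omega$. It is non-positive and
has Lelong number at least $t$ at each point of $A$. Hence
\begin{equation}\label{eq-lower}
tg\ge\widetilde w\ge h\quad\text{on }\Omega\setminus\overline V.
\end{equation}

{\it Mass.} By \eqref{eq-lower}, the bounded function $\max\{tg,h\}$ equals
$tg$ outside a compact set. By Stokes' theorem its total Monge--Amp\`ere mass
is $t^n\,\#A$. Parts (5) and (1) of Theorem~\ref{thm-bt} give
$t^n\,\#A\le\capa(U)$.

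In view of this, \eqref{eq-upper} and \eqref{eq-lower}, we can take $\nu=3nt$
on $A$ and $\nu=0$ elsewhere.
\end{proof}

\section{Proofs of the main theorems}

We start with a standard remark. Let $\phi$ be quasi-plurisubharmonic on a
Stein manifold, and let $\psi$ be a smooth strictly plurisubharmonic exhaustion
function. Then $\phi+\chi\circ\psi$ is plurisubharmonic if $\chi$ is smooth,
convex and increases fast enough. This changes neither $P(\phi)$ nor
boundedness on a compact set.

\begin{proof}[Proof of Theorem~\ref{thm-local}]
The set $X\setminus E$ is non-empty, and locally it is a countable union of
compact sets. So $E$ is a proper $G_\delta$ subset, and Theorem~\ref{thm-glue}
gives $\phi$. For Stein $X$ use the remark above. For compact $X$ multiply
$\phi$ by a small positive constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-crit}]
Clearly (1) implies (2). By Theorem~\ref{thm-glue} and the remark above, (2)
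implies (1) and the last assertion.

Assume (1), and let $G$, $K$, $\eps$ be given. Take $u\in\psh(X)$ bounded on
$K$ with $P(u)=E$. After subtracting a constant and multiplying by a positive
one, $u\le0$ on $G$ and $u\ge-\eps$ on $K$. The sub-mean value inequality for
$u\circ f$ gives (3) with $U=\{u<-1\}$.

Assume (3). Let $W\Subset X$ be a coordinate ball and let
$K\subset W\setminus E$ be compact and non-empty. Poletsky's theorem \cite{P1}
states that for open $U\subset W$,
\[
\omega(z,U,W)=\sup_f\sigma(\{\zeta\in\partial\DD:f(\zeta)\in U\}),
\]
where $f$ runs over the holomorphic discs $\overline\DD\to W$ with $f(0)=z$. So
there are open sets $U_j$ with $E\cap W\subset U_j\subset W$ and
$\omega(\cdot,U_j,W)\le2^{-j}$ on $K$. The function
$-\sum_j\omega(\cdot,U_j,W)$ is plurisubharmonic, equals $-\infty$ on
$E\cap W$, and is finite on $K$. Theorem~\ref{thm-glue} now gives (1).
\end{proof}

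\begin{proof}[Proof of Theorem~\ref{thm-evans}]
We shall apply Proposition~\ref{prop-poles} in the following way. Let $K$ be
compact and $U$ open, with $K\subset U\Subset\Omega$. Choose an open set $V$
with $K\subset V\Subset U$. The closure of $S\cap V$ contains $E\cap K$. So the
weight given by the proposition for $S\cap V$ and $U$ has its poles in $S$, and
its Green function is at most $-1$ on $E\cap K$. We denote such a weight by
$\nu[K,U]$.

\smallskip
(1) Let $Q\subset\Omega$ be compact and let $\eps>0$. By Josefson's theorem,
$E\subset P(u)$ for some $u\in\psh(\CC^n)$. By Theorem~\ref{thm-bt}(3) there is
$k$ with $\capa(Q\cap\{u\le-k\})<\eps^n$. Put $v=\max\{u,-k-2\}$. By
Theorem~\ref{thm-bt}(4) there are smooth plurisubharmonic functions $v_i$
decreasing to $v$ such that
\[
\capa(Q\cap\{v_i-v\ge2^{-i}\})<(2^{-i}\eps)^n,\qquad i\ge1 .
\]
The sets
\[
K_0=Q\cap\{v_1\le-k\},\qquad K_i=Q\cap\{v_i-v_{i+1}\ge2^{-i}\}\quad(i\ge1)
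\]
are compact, and $\capa(K_i)<(2^{-i}\eps)^n$ for all $i\ge0$. At a point of $Q$
outside all $K_i$ we have $v>-k-1$. So the $K_i$ cover $E\cap Q$.

Choose open sets $U_i$ with $K_i\subset U_i\Subset\Omega$ and
$\capa(U_i)<(2^{-i}\eps)^n$. The weight $\mu=\sum_{i\ge0}\nu[K_i,U_i]$ has its
poles in $S$ and satisfies
\[
\|\mu\|\le6n\eps,\qquad g_\mu\le-1\ \text{ on }E\cap Q.
\]
Now let compact sets $Q_j$ increase to $\Omega$. Take such weights $\mu_j$ for
$Q_j$, with $\|\mu_j\|\le2^{-j}$. Then $\nu=\sum_jj\mu_j$ is a weight, and
$g_\nu\le-j$ on $E\cap Q_j$ for every $j$. This proves (1).

\smallskip
(2) Choose compact sets $K_j$ increasing to $E$ and compact sets $L_j$
increasing to $\Omega\setminus E$. We may assume that every compact subset of
$\Omega\setminus\overline E$ lies in some $L_j$. Put $\eps_j=2^{-j}/(3nj)$. We
claim that there are open sets $U_j$ with $K_j\subset U_j\Subset\Omega$ and
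\begin{equation}\label{eq-uj}
\omega(\cdot,U_j,\Omega)\le\eps_j\ \text{ on }L_j,\qquad
\capa(U_j)\le\eps_j^n .
\end{equation}

Take $M>0$ with $M\rho<-1$ on $K_j\cup L_j$, and let
$\Omega'=\{M\rho<-\eps_j/2\}$. By Theorem~\ref{thm-crit} there is
$u\in\psh(\Omega)$ with $P(u)=E$ which is bounded on $L_j$. We normalize it so
that $u\le0$ on $\overline{\Omega'}$ and $u\ge-\eps_j/2$ on $L_j$. Put
$w=\max\{u-\eps_j/2,M\rho\}$ on $\Omega'$ and $w=M\rho$ elsewhere. Then $w$ is
a negative plurisubharmonic function, $w<-1$ on $K_j$, and $w\ge-\eps_j$ on
$L_j$. By Theorem~\ref{thm-bt}(2), any sufficiently small neighborhood
$U_j\subset\{w<-1\}$ of $K_j$ satisfies \eqref{eq-uj}.

Since $\eps_j<1$, \eqref{eq-uj} shows that $L_j\cap U_j=\varnothing$. So the
weights $\nu_j=j\,\nu[K_j,U_j]$ satisfy
\[
g_{\nu_j}\le-j\ \text{ on }K_j,\qquad
g_{\nu_j}\ge-2^{-j}\ \text{ on }L_j,\qquad\|\nu_j\|\le2^{-j}.
\]
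Put $\nu=\sum_j\nu_j$ and $\mu_m=\nu_1+\dots+\nu_m$. As $g_\nu\le g_{\nu_j}$
for all $j$, we have $g_\nu=-\infty$ on $E$. By Lemma~\ref{lem-green},
\[
g_{\mu_m}+\sum_{j>m}g_{\nu_j}\le g_\nu\le g_{\mu_m}.
\]
Hence $g_{\mu_m}-2^{-m}\le g_\nu\le g_{\mu_m}$ on $L_m$. The functions
$g_{\mu_m}$ are finite and continuous outside $E$. So $g_\nu$ is finite on
$\Omega\setminus E$ and continuous on $\Omega\setminus\overline E$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-entire}]
For $n=1$ this is Evans' theorem. For $n\ge2$ there is a Fatou--Bieberbach map,
that is, an injective holomorphic map $\Psi:\CC^n\to\CC^n$, whose image misses
$\overline\BB$ (see \cite{RR}). The compact set $K'=\Psi(K)$ is locally
complete pluripolar in $\CC^n$, hence complete pluripolar.

Choose $1<r<R$ with $K'\subset\BB_r$. Let $g_\nu$ be given by
Theorem~\ref{thm-evans}(2) for $K'$ and $\Omega=\BB_R$. After multiplying $\nu$
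by a small constant, $g_\nu>\log(r/R)$ on $\partial\BB_r$. Then
\[
v=\begin{cases}
g_\nu&\text{on }\BB_r,\\
\max\{g_\nu,\log(|z|/R)\}&\text{on }\BB_R\setminus\BB_r,\\
\log(|z|/R)&\text{on }\CC^n\setminus\BB_R
\end{cases}
\]
is plurisubharmonic on $\CC^n$ and locally bounded off $K'$.

Let $\mathcal U$ be the family of all $w\in\psh(\CC^n)$ with $w\le\log^+|z|$
whose Lelong number at each $a\in K'$ is at least $\nu(a)$. It contains $v$,
and its members satisfy $w\le g_\nu+\log R$ on $\BB_R$. So the regularized
supremum $\widetilde u$ of $\mathcal U$ belongs to $\mathcal U$. It is locally
bounded off $K'$, and $P(\widetilde u)=K'$.

Moreover, $\widetilde u$ is maximal outside $K'\cup\overline\BB$. Indeed, let
$G$ be a relatively compact open subset of that region. Let $w$ be upper
semicontinuous on $\overline G$ and plurisubharmonic on $G$, with
$w\le\widetilde u$ on $\partial G$. Since $\log|z|$ is maximal away from the
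origin, $w\le\log|z|$ on $G$. So replacing $\widetilde u$ by
$\max\{\widetilde u,w\}$ on $G$ gives a member of $\mathcal U$, and
$w\le\widetilde u$ on $G$.

The function $u=\widetilde u\circ\Psi$ has the required properties.
\end{proof}

We close the section with two permanence properties.

\begin{corollary}
A countable union of complete pluripolar subsets of a Stein manifold $X$ is
complete pluripolar in $X$ if and only if it is a $G_\delta$.
\end{corollary}

\begin{proof}
Let $E=\bigcup_jE_j$ be such a union, and let $K\subset X\setminus E$ be
compact and non-empty. Exhaust $X$ by open sets $X_j\Subset X$ containing $K$.
By the last assertion of Theorem~\ref{thm-crit}, $E_j=P(u_j)$ with $u_j\le0$ on
$X_j$ and $u_j\ge-2^{-j}$ on $K$. Then $\sum_ju_j$ is plurisubharmonic, equals
$-\infty$ on $E$, and is finite on $K$. Apply Theorem~\ref{thm-crit}.
\end{proof}

\begin{corollary}\label{cor-across}
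Let $Z$ be a closed complete pluripolar subset of a Stein manifold $X$, and let
$E$ be locally complete pluripolar in $X\setminus Z$. Then $E\cup Z$ is
complete pluripolar in $X$.
\end{corollary}

\begin{proof}
The set $E\cup Z$ is a proper $G_\delta$ subset of $X$. Let $W=\{|z|<1\}$ be a
ball relatively compact in a chart, and let $K\subset W\setminus(E\cup Z)$ be
compact and non-empty. Write $Z=P(\psi)$ with $\psi\in\psh(X)$ and $\psi\le0$
on $W$. By Theorem~\ref{thm-glue}, $E=P(\phi)$ with $\phi$
quasi-plurisubharmonic on $X\setminus Z$ and bounded on $K$.

The set $Q_j=\overline W\cap\{\psi\ge-2^j\}$ is compact in $X\setminus Z$. For
large $C_j$ the function $\phi_j=\phi+C_j(|z|^2-2)$ is plurisubharmonic and
negative near $Q_j$. Choose $\delta_j>0$ with $\delta_j\phi_j\ge-2^{-j}$ on
$K$. Define $u_j\in\psh(W)$ by
$u_j=\max\{2^{-j}\psi+\delta_j\phi_j,-1\}$ near $Q_j$ and $u_j=-1$ off $Q_j$.
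Then $\sum_ju_j$ equals $-\infty$ on $(E\cup Z)\cap W$ and is finite on $K$. So
Theorem~\ref{thm-glue} applies to $E\cup Z$.
\end{proof}

When $E$ is the graph of $f\in\OO(D\setminus A)$ and $Z=A\times\CC$,
Corollary~\ref{cor-across} reduces to the first assertion of
\cite[Theorem~1.1]{EW1}.

\section{Examples}

In this section $A\subset\CC$ is a polar Cantor set and $I=[1,2]$. The next
lemma is a diagonal argument. Sets of this kind are known in topology and
measure theory, cf.~the examples of Michael \cite{M} and Davies \cite{Da}.

\begin{lemma}\label{lem-diag}
There is a lower semicontinuous function $\gamma:A\to I$ whose graph
$\Gamma\subset\CC^2$ is a $G_\delta$ with the following property: every open
set containing $\Gamma$ contains $\{a\}\times I$ for some $a\in A$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the family of compact subsets of $A\times I$ which project
onto $A$. It is a compact metric space in the Hausdorff metric. So there is a
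continuous surjection $a\mapsto F_a$ from the Cantor set $A$ onto $\mathcal K$.
The set $\{(a,t):(a,t)\in F_a\}$ is compact and projects onto $A$. Hence
\[
\gamma(a)=\min\{t:(a,t)\in F_a\}
\]
is well defined and lower semicontinuous. The complement of $\Gamma$ in
$A\times I$ is the union of the relatively open set $\{t<\gamma(a)\}$ and the
closed sets $\{t\ge\gamma(a)+1/k\}$. So $\Gamma$ is a $G_\delta$.

Since $(a,\gamma(a))\in F_a$, the graph meets every member of $\mathcal K$. If
$U\supset\Gamma$ is open, the compact set $(A\times I)\setminus U$ is therefore
not in $\mathcal K$. This is the stated property.
\end{proof}

\begin{prop}\label{prop-gamma}
Every subset of $\Gamma$ equals its pluripolar hull in $\CC^2$, but $\Gamma$ is
not complete pluripolar in $\CC^2$.
\end{prop}

\begin{proof}
Let $E\subset\Gamma$ and $(a,b)\notin E$. By Deny's theorem there is a
subharmonic function $s$ on $\CC$ with $P(s)=A\setminus\{a\}$. If $E$ has no
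point over $a$, put $u(z,w)=s(z)$. Otherwise put
$u(z,w)=s(z)+\log|w-\gamma(a)|$. In both cases $u=-\infty$ on $E$ and
$u(a,b)>-\infty$.

Next we show that every $u\in\psh(\CC^2)$ with $\Gamma\subset P(u)$ satisfies
\begin{equation}\label{eq-inf}
\inf_{a\in A}u(a,0)=-\infty .
\end{equation}
We may assume that $u\le0$ on $A\times3\DD$. For each $m$,
Lemma~\ref{lem-diag} gives $a\in A$ with $u(a,\cdot)<-m$ on $I$. Then
$u(a,0)\le-m\,\omega(0,I,3\DD)$. As $\omega(0,I,3\DD)>0$, \eqref{eq-inf}
follows.

The compact set $A\times\{0\}$ is disjoint from $\Gamma$. By \eqref{eq-inf} and
the last assertion of Theorem~\ref{thm-crit}, $\Gamma$ is not complete
pluripolar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-counter}]
Let $E=\Gamma\times\{0\}\subset\CC^2\times\CC^{n-2}$. After an affine change of
$D$ we may assume that $E\Subset D$. The functions from
Proposition~\ref{prop-gamma} and the functions $\log|z_j|$, $j\ge3$, show that
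$E^\ast_D=E$. Suppose that $E$ is complete pluripolar in $D$. Then it is
locally complete pluripolar in $\CC^n$, and so complete pluripolar in $\CC^n$
by Theorem~\ref{thm-local}. Restricting to $\CC^2\times\{0\}$ contradicts
Proposition~\ref{prop-gamma}.
\end{proof}

The map $\Phi(z,w)=(zw,w)$ is an automorphism of $\{w\ne0\}$ and sends
$A\times\{0\}$ to the origin. Put $\Gamma'=\Phi(\Gamma)$. This is a $G_\delta$
subset of $\CC\times I$.

\begin{prop}\label{prop-jump}
We have $(\Gamma')^\ast_{\CC^2}=\Gamma'\cup\{0\}$. Moreover, there is a
connected pluripolar $G_\delta$ set $E\subset\CC^2$ with $0\notin\overline E$
and $E^\ast_{\CC^2}=E\cup\{0\}$.
\end{prop}

\begin{proof}
If $u\in\psh(\CC^2)$ equals $-\infty$ on $\Gamma'$, then \eqref{eq-inf} applied
to $u\circ\Phi$ gives $u(0)=-\infty$.

Let $A'$ be $A$ or $A$ with one point removed. By Choquet's theorem there is a
probability measure $\mu$ on $A$ whose logarithmic potential equals $-\infty$
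exactly on $A'$. The plurisubharmonic function
\[
s_{A'}(z,w)=\int\log|z-\zeta w|\,d\mu(\zeta)
\]
satisfies $P(s_{A'})=\Phi(A'\times\CC)$. Let $q\notin\Gamma'\cup\{0\}$. If
$q\notin\Phi(A\times\CC)$, put $u=s_A$. Otherwise $q=\Phi(a,b)$ with $a\in A$
and $b\notin\{0,\gamma(a)\}$, and we put
$u=s_{A\setminus\{a\}}+\log|w-\gamma(a)|$. In both cases $u=-\infty$ on
$\Gamma'$ and $u(q)>-\infty$. This proves the first assertion.

Let $Y$ be a dense polar $G_\delta$ subset of $I$, and put
\[
Z=(\CC\times Y)\cup(\{1\}\times\CC),\qquad E=Z\cup\Gamma'.
\]
The set $Z$ is connected, and it is complete pluripolar by Deny's theorem. Its
closure contains $\Gamma'$ but not the origin. So $E$ is a connected $G_\delta$
and $0\notin\overline E$. The hull of a union of two sets is the union of their
hulls, as one sees by adding functions. Hence $E^\ast_{\CC^2}=E\cup\{0\}$.
\end{proof}

\begin{example}
Let $K\subset\Gamma'$ be compact. Then $\Phi^{-1}(K)$ is a compact subset of
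$\Gamma$, and it is complete pluripolar by Proposition~\ref{prop-gamma} and
Theorem~\ref{thm-zer}. By Theorem~\ref{thm-local}, $K$ is complete pluripolar
in $\CC^2$. Thus the origin lies in the hull of $\Gamma'$, but not in the hull
of any compact subset of $\Gamma'$.
\end{example}

\end{document}
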